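# Efficient Approximation Schemes for Partitioning a Rectangle into Pieces of Prescribed Areas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of tiling a rectangle with rectangles of prescribed areas so that their total perimeter is minimum. The problem, known as PERI-SUM or soft rectangle packing, has been known to be NP-hard since 2001. Its approximation ratio has since been lowered from $7/4$ to $5/4$ and then to $1.203$. We settle its approximability by giving an efficient polynomial-time approximation scheme and showing that there is no fully polynomial one unless P = NP. The scheme meets every area exactly, uses no resource augmentation, and is compared against all tilings. The main tool is an inequality that bounds how much the rectangles of a tiling must be stretched when their areas change. We also give an efficient approximation scheme, in every fixed dimension, for the version in which the pieces need not be boxes and pay for their axis projections.

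## 1 Introduction

In a geometric partitioning problem with prescribed areas, a region must be divided into pieces whose sizes are given and whose shapes are free. The usual goal is to keep the pieces as close to squares as possible. Such problems arise in floorplanning, land allocation and treemap visualization [9, 11, 22].

They also model matrix multiplication on processors of different speeds [4, 5]. Each processor computes a part of the output matrix whose area is proportional to its speed. The amount of data it must receive is proportional to the width plus the height of that part.

Beaumont, Boudet, Rastello and Robert [5, 6] formulated this as the problem PERI-SUM. They proved it NP-hard and gave a $7/4$-approximation for the square. Nagamochi and Abe [23] obtained a $5/4$-approximation for any rectangle. Fügenschuh, Junosza-Szaniawski and Lonc [15] obtained the ratio $2/\sqrt3$ when the areas decrease slowly. The best general ratio we are aware of is $1.203$, in a preprint of Mohammadi and Behroozi [22].

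For non-rectangular pieces, Beaumont, Eyraud-Dubois and Lambert gave a $2/\sqrt3$-approximation in the square [7] and a $5/6^{2/3}\approx1.51$-approximation in the cube [8]. As far as we know, the existence of an approximation scheme was open for all of these problems.

### 1.1 Our contribution

All boxes are axis-parallel, and all input numbers are positive rationals written in binary. A *zone* is a finite union of boxes, not necessarily connected. We consider two problems.

**Problem 1 (PERI-SUM).** Given a rectangle $B$ and numbers $a_1,\dots,a_n$ that sum to its area, tile $B$ with rectangles of areas $a_1,\dots,a_n$ of minimum total perimeter.

**Problem 2 (Zone Partitioning).** Given numbers $a_1,\dots,a_n$ that sum to $1$, partition $[0,1]^d$ into zones of volumes $a_1,\dots,a_n$. The goal is to minimize the total $(d-1)$-dimensional volume of the projections of the zones onto the $d$ coordinate hyperplanes.

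An *efficient polynomial-time approximation scheme* (EPTAS) finds a $(1+\varepsilon)$-approximate solution in time $f(1/\varepsilon)$ times a polynomial in the input length. Here $f$ is computable and the polynomial does not depend on $\varepsilon$. If $f$ is a polynomial, the scheme is an FPTAS. We prove the following results.

1. PERI-SUM has a deterministic EPTAS (Theorem 7).
2. Zone Partitioning has a deterministic EPTAS for every fixed $d\ge2$ (Theorem 8).
3. PERI-SUM has no FPTAS unless P = NP (Theorem 9).

The first scheme returns exact coordinates, which are algebraic numbers of degree bounded in terms of $\varepsilon$. Irrational numbers cannot be avoided: there is an instance with five items on which every $1.02$-approximate tiling has an irrational coordinate (Proposition 10). The second scheme returns rational coordinates.

### 1.2 Our technique

Approximation schemes for packing round the items and pay for the rounding with spare room. A tiling has no spare room. Moreover, a leftover region of negligible area may be a long sliver, whose perimeter is not negligible.

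We correct rounding errors by deforming the whole tiling. Any tiling can be deformed to realize any list of areas [13, 14, 25], and we prove a quantitative form of this fact. It implies that if the rectangles we keep have both sides at least $t$, then redistributing area much smaller than $t\cdot\mathrm{OPT}$ barely changes the cost. The number of rectangles plays no role in this bound.

We therefore classify the rectangles of an optimal solution by their shorter side. We take the thickest rectangle of negligible perimeter and move all much thinner items into it. After this step, all but a constant number of the remaining rectangles have the same thickness up to a constant factor, and they can be arranged in a constant number of containers. The algorithm assigns items to containers by linear programming. It then finds the exact shapes of the containers by solving a polynomial system of constant size.

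### 1.3 Other related work

Tilings made of full-width rows can be optimized in polynomial time [6, 11]. Minimizing the largest aspect ratio is strongly NP-hard [9], and our hardness proof uses the same source problem.

The existence of the deformation is due to Wimer, Koren and Cederbaum [25]; see also [13, 14]. Our derivation uses the correspondence between tilings and flows of Brooks et al. [10] and a variational principle that appears in Abrams and Kenyon [1].

We also use several packing techniques: shifted grids [17], a negligible class of medium items [2], and the slicing of a strip into configurations [18]. Miyazawa et al. [21] placed a constant number of objects by real algebraic methods. Chagas, Dell'Arriva and Miyazawa [12] combined such placements with a gap between item sizes and with a rounded linear program in which the choices for large items stay integral. Our algorithm divides the work between large and small items in the same way.

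### 1.4 Organization of the text

Section 2 collects notation and tools. Section 3 gives the scheme for PERI-SUM, and Section 4 gives the scheme for zones. Section 5 presents the two negative results, and Section 6 concludes. Proofs of the auxiliary statements are in Appendix A.

## 2 Preliminaries

We write $x_+=\max(x,0)$ and denote the volume of a set $Q$ by $|Q|$. The *cost* of a box $Q$ with sides $\ell_1,\dots,\ell_d$ is $c(Q)=\sum_j|Q|/\ell_j$. In the plane this is half the perimeter. The cost of a tiling is the sum of the costs of its boxes.

Let $\theta=1-1/d$. By the AM–GM inequality, $c(Q)\ge d|Q|^\theta$. We denote the set of all items by $\mathcal I$, and for $S\subseteq\mathcal I$ we put
$$a(S)=\sum_{i\in S}a_i,\qquad \sigma(S)=\sum_{i\in S}a_i^\theta .$$

The *thickness* $\operatorname{th}(R)$ of a rectangle $R$ is the length of its shorter side. We often use
$$|R|\le \operatorname{th}(R)\,c(R).\tag{1}$$

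### 2.1 Tiling a Single Box

The first lemma gives a constant-factor approximation, by a recursion similar to that of [23]. The second shows that the lower bound $d\sigma(S)$ is almost attained whenever the box itself is cheap. In both, the sides of the tiles are rational multiples of the corresponding sides of $Q$.

**Lemma 1.** *For each $d\ge2$ there is a constant $C$, with $C\le11$ for $d=2$, such that every box $Q$ can be tiled in polynomial time by any set $S$ of items with $a(S)=|Q|$ at cost at most $c(Q)+C\sigma(S)$.*

**Lemma 2.** *For each $d\ge2$ and $\varepsilon\in(0,1)$ there is a computable integer $K\ge3$ such that every box $Q$ can be tiled by any set $S$ of items with $a(S)=|Q|$ at cost at most $(1+\varepsilon)d\sigma(S)+Kc(Q)$. The running time is a function of $d$ and $\varepsilon$ times a fixed polynomial.*

### 2.2 Rounding and Algebraic Placement

A *fractional assignment* of items to containers is a vector $x\ge0$, supported on a given set of allowed pairs, with $\sum_jx_{ij}=1$ for each item $i$. The *load* of container $j$ is $\sum_ia_ix_{ij}$. Given prices $p_{ij}$, the *price* of $x$ is $\sum_{i,j}p_{ij}x_{ij}$.

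**Lemma 3 (Shmoys and Tardos [24]).** *Suppose that all items have size at most $s$, and that some fractional assignment has price at most $P$ and loads at most $U_j$. Then one can find in polynomial time an integral assignment, on allowed pairs, with price at most $P$ and loads at most $U_j+s$.*

The next lemma is an application of quantifier elimination over the reals [3].

**Lemma 4.** *Let $B$ be a rational rectangle, let $b_1,\dots,b_k$ be positive rationals with sum $|B|$, and let $\alpha_j,\beta_j$ be rationals. Among all tilings of $B$ by rectangles of sizes $w_j\times h_j$ with $w_jh_j=b_j$, one that minimizes $\sum_j(\alpha_jw_j+\beta_jh_j)$ can be found in time $f(k)$ times a fixed polynomial. Its coordinates lie in a real number field of degree at most $f(k)$, where $f$ is computable.*

## 3 The PERI-SUM Problem

In this section $d=2$, and OPT is the minimum cost of a tiling, which is attained by compactness. We fix a rational $\varepsilon\in(0,1/2]$ and take $K$ from Lemma 2.

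Every tiling costs at least $c(B)$ and at least $2\sigma(\mathcal I)$, so Lemma 1 gives a $7$-approximation. After dividing all lengths by the cost of that solution, we may assume
$$1/7\le\mathrm{OPT}\le1 .$$
In particular, both sides of $B$ are at most $1$. If $n\le K/\varepsilon$, then Lemma 4 solves the instance exactly, so we also assume $n>K/\varepsilon$.

### 3.1 Deforming a Packing into a Tiling

**Lemma 5.** *Let $Q_1,\dots,Q_k\subseteq B$ be rectangles with disjoint interiors and sizes $w_j\times h_j$. Let $b_1,\dots,b_k\ge0$ have sum $|B|$, and put $E=\sum_j(b_j-|Q_j|)_+$. Then $B$ has a tiling by rectangles $Q'_j$ of sizes $w'_j\times h'_j$ and areas $b_j$, one for each $j$ with $b_j>0$, whose stretch factors $\lambda_j=\max(w'_j/w_j,\,h'_j/h_j)$ satisfy*
$$\sum_{j:\,b_j>0}|Q_j|\,(\lambda_j-1-\varepsilon)_+\le\frac{16E}{\varepsilon}.$$

*Proof.* By adding rectangles with $b_j=0$, we may assume that the $Q_j$ tile $B=[0,W]\times[0,H]$. It then suffices to treat the case in which all $b_j$ are positive. Indeed, in general we approximate $b$ by positive vectors with the same sum and take a convergent subsequence of the resulting tilings. The limit rectangles with $b_j>0$ have disjoint interiors and total area $|B|$, and the inequality passes to the limit.

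*The new sizes.* A *segment* is a connected component of the union of all horizontal sides of the $Q_j$. Let $j^-$ and $j^+$ be the segments that contain the bottom and the top of $Q_j$. A *chain* is a sequence of rectangles leading from the bottom of $B$ to its top, in which the top segment of each rectangle is the bottom segment of the next. The rectangles met by a generic vertical line form a chain.

Consider all functions $y$ on the segments that are $0$ on the bottom of $B$, are $H$ on its top, and satisfy $y(j^+)>y(j^-)$ for all $j$. The original ordinates give one such function. All values lie in $[0,H]$, because every segment lies on a chain. The expression
$$\sum_j b_j\log\bigl(y(j^+)-y(j^-)\bigr)$$
tends to $-\infty$ at the boundary of this domain, so it has a maximizer $y$. Put $h'_j=y(j^+)-y(j^-)$ and $w'_j=b_j/h'_j$. Stationarity at an inner segment $s$ gives
$$\sum_{j:\,j^+=s}w'_j=\sum_{j:\,j^-=s}w'_j .\tag{2}$$
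Hence the new widths have the same sum $W'$ along the bottom and along the top of $B$. By (2), we also have $WH=\sum_jw'_j\bigl(y(j^+)-y(j^-)\bigr)=W'H$, so $W'=W$.

*The new tiling.* Sweep the original tiling upwards with a horizontal line. Give the rectangles on the line, from left to right, consecutive intervals $I_j$ of lengths $w'_j$, starting at $0$. Initially these intervals partition $[0,W]$. When the line passes a segment, one consecutive block of rectangles is replaced by another, and by (2) the two blocks have the same total new width. So the intervals always partition $[0,W]$, and $I_j$ does not change while $Q_j$ is on the line.

For generic $x$, the rectangles with $x\in I_j$ therefore form a chain. It follows that the rectangles $Q'_j=I_j\times[y(j^-),y(j^+)]$ tile $B$.

*The stretch factors.* Along any chain, both the old heights and the new heights sum to $H$. Integrating over the vertical lines of each of the two tilings gives
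$$\sum_jw'_jh_j=\sum_jw_jh'_j=WH,$$
which is an instance of Tellegen's theorem for electrical networks. Put $q_j=|Q_j|$, $u_j=\sqrt{w'_jh_j}$ and $v_j=\sqrt{w_jh'_j}$. Since $u_jv_j=\sqrt{q_jb_j}$, we get
$$\sum_j(u_j-v_j)^2=2WH-2\sum_j\sqrt{q_jb_j}=\sum_j\bigl(\sqrt{q_j}-\sqrt{b_j}\bigr)^2\le\sum_j|q_j-b_j|=2E .$$
Thus the numbers $e_j=|u_j-v_j|+|\sqrt{q_j}-\sqrt{b_j}|$ satisfy $\sum_je_j^2\le8E$.

We have $\min(u_j,v_j)\le(q_jb_j)^{1/4}\le\max(\sqrt{q_j},\sqrt{b_j})$, and so $\max(u_j,v_j)\le\sqrt{q_j}+e_j$. Therefore
$$q_j\lambda_j=\max(u_j,v_j)^2\le(1+\varepsilon)q_j+(1+1/\varepsilon)e_j^2 .$$
This gives $q_j(\lambda_j-1-\varepsilon)_+\le 2e_j^2/\varepsilon$, and summing over $j$ proves the lemma. ∎

### 3.2 Structural Theorem for PERI-SUM

Powers of two may have negative exponents. Let $\rho$ be the largest power of two that is at most $\varepsilon^2/K$, and define the integers
$$\Lambda=2\rho^{-1/\rho},\qquad M=\Lambda/\rho .$$
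For $\delta>0$ we define the following functions of $\delta$:
$$m=\lceil K/\varepsilon+\Lambda/\delta\rceil+1,\qquad \gamma=\frac{\rho}{48m^2},$$
$$k=m+(1/\gamma+2)^2(2m+1)^2M(M^2+1)^M,\qquad \mu=\frac{\rho\gamma}{2\Lambda k}.$$
They satisfy
$$\mu<\delta,\qquad 2\mu/\gamma\le\rho/\Lambda,\qquad 2k\mu\le\rho.\tag{3}$$
Let $\delta_0=\rho$ and $\delta_{r+1}=\mu(\delta_r)$. The numbers $\delta_0,\dots,\delta_M$ depend only on $\varepsilon$.

Given $\delta$ and a scale $t>0$, an item $i$ is *large* if $a_i\ge\delta t$, *small* if $a_i<\mu t$, and *medium* otherwise. A *container* is a rectangle $Q_j$ of one of three types.

- A *single* holds exactly one item, which is not small. Its price is $c(Q_j)$.
- A *pool* accepts any item $i$, at price $p_{ij}=2\sqrt{a_i}$.
- A *shelf* is horizontal or vertical. Its *breadth* $y_j$ is its height in the first case and its width in the second, and must be a multiple of $t/M$ in $[t,Mt]$. It accepts the small items $i$ with $a_i\ge ty_j$, at price $p_{ij}=y_j+a_i/y_j$.

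**Theorem 6.** *There are a power of two $t\in[\min_ia_i/\Lambda,\,1]$, a value $\delta\in\{\delta_0,\dots,\delta_{M-1}\}$, at most $k$ containers $Q_j\subseteq B$ with disjoint interiors, and a fractional assignment of all items to them, with loads $L_j$, such that:*

*(i) at most $m(\mu)$ items are not small, each of them is assigned integrally, and the small items have total area at most $\Lambda t$;*

*(ii) singles and pools have thickness at least $t$, and the costs $c(Q_j)$ of the pools sum to at most $4\varepsilon/K$;*

*(iii) every shelf has $|Q_j|\ge\mu t$ and $L_j\le2|Q_j|$;*

*(iv) $\sum_j(L_j-|Q_j|)_+\le7\rho t$;*

*(v) the price of the assignment is at most $(1+\varepsilon)\mathrm{OPT}$.*

*Proof.* Fix an optimal tiling, in which item $i$ occupies a rectangle $R_i$ of size $w_i\times h_i$.

*Step 1: the scale.* Since $n>K/\varepsilon$, some rectangle has cost at most $\varepsilon/K$. Let $R^*$ be a thickest such rectangle, and let $\tau$ be the largest power of two that is at most $\operatorname{th}(R^*)$. For some integer $0\le q<1/\rho$, the rectangles with thickness in $[\rho^{q+1}\tau,\rho^q\tau)$ have total cost at most $\rho$. Put $t=\rho^q\tau$. Then
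$$t\le\operatorname{th}(R^*)\le\Lambda t .$$
Since $|R^*|\le\operatorname{th}(R^*)\le1$, the scale $t$ lies in the stated range.

Call a rectangle *thin* if its thickness is less than $t$. We apply (1) separately to the thicknesses in $[\rho t,t)$ and to those below $\rho t$. This shows that the thin rectangles have total area at most $2\rho t$.

Again by (1), the rectangles of thickness at most $\Lambda t$ have total area at most $\Lambda t$. Every other rectangle costs more than $\varepsilon/K$, by the choice of $R^*$. So there are at most $K/\varepsilon$ of these, and each has area more than $\Lambda t\cdot\varepsilon/(2K)\ge\rho t$. We obtain two facts:

- the items of area less than $\rho t$ have total area at most $\Lambda t$;
- for every $\delta'>0$, at most $m(\delta')-1$ items have area at least $\delta't$.

By the first fact, for some $r<M$ the items with area in $[\delta_{r+1}t,\delta_rt)$ have total area at most $\Lambda t/M=\rho t$. We take $\delta=\delta_r$, so these are the medium items.

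*Step 2: obstacles and the grid.* The *obstacles* are $R^*$ and the large rectangles that are not thin. There are at most $m$ of them. We make $R^*$ a pool and every other obstacle a single, and we assign to each obstacle its own item. The other rectangles have thickness at most $\Lambda t$, so the part of $B$ outside the obstacles has area at most $\Lambda t$.

Lay a square grid of spacing $\gamma$ with a uniformly random shift. A small rectangle that is not thin has both sides at most $\mu$. By (3), a grid line crosses it with probability at most $\rho/\Lambda$. We can therefore fix a shift for which the crossed rectangles of this kind have total area at most $\rho t$, and for which no corner of $B$ or of an obstacle lies on a grid line.

Call a rectangle *regular* if it is small, not thin, not crossed, and different from $R^*$. Every item that is neither regular nor an obstacle is assigned entirely to $R^*$. These items are thin, medium or crossed, so their total area is at most $4\rho t$. It remains to assign the regular items. Each of them lies in one grid cell.

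*Step 3: cells with a corner.* At most $4(m+1)$ cells contain a corner of $B$ or of an obstacle. Cut the intersection of each such cell with $B$ along the lines through the sides of all obstacles. This gives at most $(2m+1)^2$ rectangles per cell, of total cost at most $2(2m+1)\gamma$. Call those outside the obstacles *pieces*. The total cost of all pieces is at most
$$8(m+1)(2m+1)\gamma\le\rho .$$

Each piece $Q$ of thickness at least $t$ becomes a pool, and receives the fraction $|R_i\cap Q|/a_i$ of each regular item $i$. The other pieces have total area at most $\rho t$ by (1). The fractions of regular items that lie in them are assigned to $R^*$.

*Step 4: the other cells.* Consider a cell without a corner. If $B$ or an obstacle meets this cell, then it spans the cell completely in at least one direction. Two distinct obstacles cannot span it in different directions, since they would overlap. Also, $B$ spans it in every direction in which an obstacle does. Hence the part of the cell inside $B$ and outside the obstacles consists of at most $m+1$ parallel *bands*. Each band is a rectangle with one side $\gamma$ and another side $b\le\gamma$. Every regular rectangle of the cell lies in one band.

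A band $Q$ with $b>Mt$ becomes a pool and receives its regular items. Its cost is at most $2\gamma=2|Q|/b$. So these bands have total cost at most $2\Lambda t/(Mt)=2\rho$.

Now consider a band with $b\le Mt$, say of width $\gamma$ and height $b$. Its regular rectangles have $h_i\in[t,Mt]$. Round each $h_i$ down to a multiple $\bar h_i$ of $t/M$, so that
$$t\le\bar h_i\le h_i\le(1+1/M)\bar h_i .$$
The *configuration* of a vertical line through the band is the multiset of rounded heights of the regular rectangles of the band that it meets. For a generic line it has at most $M$ elements, with sum at most $b$. So there are at most $(M^2+1)^M$ configurations.

Cut the band vertically into one block per configuration, whose width is the measure of the set of lines with that configuration. In each block, stack one horizontal shelf for each element of the configuration, with that element as its breadth. For every $y$, the shelves of breadth $y$ in this band then have total width $\sum_{i:\,\bar h_i=y}w_i$.

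Distribute each regular item $i$ of the band among the band's shelves of breadth $\bar h_i$, in proportion to their widths. This is allowed because $a_i=w_ih_i\ge t\bar h_i$. The price of the item is
$$\bar h_i+w_ih_i/\bar h_i\le(1+1/M)\,c(R_i)\le(1+\varepsilon)\,c(R_i).$$
Each shelf has $L_j\le(1+1/M)|Q_j|$. Over all bands, the loads of the shelves thus exceed their areas by at most $\Lambda t/M=\rho t$ in total.

*Step 5: the final count.* At most $(1/\gamma+2)^2$ cells meet $B$, so we have created at most $k$ containers. Delete every shelf of area less than $\mu t$ and move its load to $R^*$. By (3), this moves area at most $2k\mu t\le\rho t$.

Properties (i) and (iii) now hold. The pools have total cost at most $\varepsilon/K+3\rho\le4\varepsilon/K$, which gives (ii). The pool $R^*$ is overloaded by at most $4\rho t+\rho t+\rho t$, the shelves by at most $\rho t$ in total, and no other container is overloaded. This gives (iv). Finally, since $2\sqrt{a_i}\le c(R_i)$, each item $i$ is assigned only to containers in which its price is at most $(1+\varepsilon)c(R_i)$. This gives (v). ∎

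### 3.3 Efficient Approximation Scheme for PERI-SUM

The algorithm does not guess the positions of the containers. It only guesses a *plan*, which consists of:

- a power of two $t\in[\min_ia_i/\Lambda,1]$ and a value $\delta\in\{\delta_0,\dots,\delta_{M-1}\}$ for which at most $m(\mu)$ items are not small;
- a list of at most $k$ container types, with an orientation and a breadth for each shelf;
- an assignment of the items that are not small to singles and pools, with exactly one item in each single;
- for each pool and shelf, a capacity $U_j\in[0,(\Lambda+1)t]$ that is a multiple of $\mu t$.

There are polynomially many choices of $t$. For each of them, the number of plans is bounded by a function of $\varepsilon$.

Suppose that container $j$ receives a set $S_j$ of $n_j$ items. For a rectangle $Q$ of size $w\times h$, define
$$\Phi_j(Q)=\begin{cases}w+h&\text{if $j$ is a single,}\\ K(w+h)&\text{if $j$ is a pool,}\\ w+n_jh&\text{if $j$ is a horizontal shelf,}\\ n_jw+h&\text{if $j$ is a vertical shelf.}\end{cases}$$

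**Algorithm 1.** Perform the following steps for every plan, and return the cheapest tiling found.

1. Replace the pool prices by rational upper bounds with error at most $\varepsilon/n$. Find a cheapest fractional assignment of the small items to pools and shelves with loads at most $U_j$. Discard the plan if there is none.
2. Round this assignment by Lemma 3 and add the other items as the plan prescribes. Let $S_j$ be the resulting sets.
3. By Lemma 4, tile $B$ with rectangles $\widehat Q_j$ of areas $a(S_j)$, one for each nonempty $S_j$, minimizing $\sum_j\Phi_j(\widehat Q_j)$.
4. Give each single to its item. Slice each horizontal shelf by vertical cuts and each vertical shelf by horizontal cuts. Tile each pool by Lemma 2.

**Theorem 7.** *There is an EPTAS for PERI-SUM.*

*Proof.* Every plan that is not discarded gives a tiling of $B$ with the exact areas. The running time has the required form, by the bound on the number of plans and by Lemmas 2–4. Step 4 tiles a single or a shelf at cost exactly $\Phi_j(\widehat Q_j)$. By Lemma 2, the whole tiling therefore costs at most
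$$\sum_j\Phi_j(\widehat Q_j)+(1+\varepsilon)\sum_{j\text{ pool}}\ \sum_{i\in S_j}2\sqrt{a_i}.\tag{4}$$

Take the containers $Q_j$ of Theorem 6. Consider the corresponding plan, in which $U_j$ is the load of small items in $Q_j$, rounded up to a multiple of $\mu t$. By (i), this is a valid plan, and it is not discarded. By (v) and Lemma 3, the integral assignment of all items has true price
$$P\le(1+\varepsilon)\mathrm{OPT}+\varepsilon ,$$
where a single is still priced at $c(Q_j)$. Its loads $b_j=a(S_j)$ satisfy $b_j\le L_j+2\mu t$. By (iv) and (3),
$$E:=\sum_j(b_j-|Q_j|)_+\le8\rho t .$$
By (iii), every shelf has $b_j\le4|Q_j|$.

We claim that every container satisfies
$$\Phi_j(Q_j)\le\frac{2K}{t}\,|Q_j|.\tag{5}$$
For singles and pools, this holds because both sides are at least $t$. On a shelf, all items have area at least $ty_j$, so $n_jy_j\le b_j/t$. Hence $\Phi_j(Q_j)=|Q_j|/y_j+n_jy_j\le5|Q_j|/t$, and (5) follows from $K\ge3$.

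Apply Lemma 5 to the rectangles $Q_j$ and the areas $b_j$. The resulting tiling $(Q'_j)$ is feasible in Step 3, and $\Phi_j(Q'_j)\le\lambda_j\Phi_j(Q_j)$. Using (5) and $K\rho\le\varepsilon^2$, we obtain
$$\sum_j\Phi_j(\widehat Q_j)\le(1+\varepsilon)\sum_j\Phi_j(Q_j)+\frac{2K}{t}\cdot\frac{16E}{\varepsilon}\le(1+\varepsilon)\sum_j\Phi_j(Q_j)+256\varepsilon.\tag{6}$$

It remains to compare the values $\Phi_j(Q_j)$ with the prices. For a single they are equal. For the pools, the values $\Phi_j(Q_j)$ sum to at most $4\varepsilon$ by (ii). For a shelf,
$$\Phi_j(Q_j)=\sum_{i\in S_j}p_{ij}+\frac{|Q_j|-b_j}{y_j}\le\sum_{i\in S_j}p_{ij}+\frac{(|Q_j|-b_j)_+}{t}.$$
Since $\sum_j|Q_j|\le|B|=\sum_jb_j$, we have $\sum_j(|Q_j|-b_j)_+\le E\le8\rho t$. Substituting these bounds into (4) and (6), the cost is at most
$$(1+\varepsilon)(P+4\varepsilon+8\rho)+256\varepsilon\le\mathrm{OPT}+269\varepsilon\le(1+1883\varepsilon)\,\mathrm{OPT}.$$
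Rescaling $\varepsilon$ completes the proof. ∎

## 4 Non-Rectangular Zones in Any Fixed Dimension

For a zone $Z$, let $\pi(Z)$ be the sum of the $(d-1)$-dimensional volumes of its $d$ coordinate projections. This function is monotone and subadditive. The Loomis–Whitney inequality [20] states that the product of these volumes is at least $|Z|^{d-1}$, so $\pi(Z)\ge d|Z|^\theta$. Writing OPT for the infimum in Problem 2, we get
$$\mathrm{OPT}\ge d\sigma(\mathcal I)\ge d.\tag{7}$$

We discretize the large zones by sampling coordinates, as in property testing for dense graphs [16]. We then correct their volumes inside a small product set, which behaves like a cube for the cost $\pi$.

**Theorem 8.** *For every fixed $d\ge2$, there is an EPTAS for Zone Partitioning. Each zone that it returns is a union of rational boxes, whose number is bounded in terms of $d$ and $\varepsilon$.*

*Proof.* Let $1/\varepsilon\ge2$ be an integer, take $K$ from Lemma 2, and put $\Gamma=K/\varepsilon$. If $\sigma(\mathcal I)\ge\Gamma$, then Lemma 2 and (7) give a tiling of cost at most $(1+2\varepsilon)\mathrm{OPT}$. The algorithm always includes this tiling among its candidates, so we may assume $\sigma(\mathcal I)<\Gamma$.

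Let $a_1$ be the largest volume. Since $a_i=a_i^{1/d}a_i^\theta$, we have $a_1\ge\Gamma^{-d}$. For the same reason, the items of volume less than $\alpha$ have total volume at most $\Gamma\alpha^{1/d}$, for every $\alpha>0$. Put $\kappa=\varepsilon/K$ and $\eta=\kappa^d$, and define
$$\alpha_0=\Bigl(\frac{\eta}{2\Gamma^{d+1}}\Bigr)^d,\qquad N_r=\Bigl\lceil\frac{8d}{\varepsilon\eta^2\alpha_r^2}\Bigr\rceil,\qquad \alpha_{r+1}=\Bigl(\frac{\varepsilon}{2\Gamma N_r^d}\Bigr)^d .$$
The sequence $\alpha_r$ is decreasing, and $\alpha_0\le a_1$.

*The algorithm.* For each $0\le r<1/\varepsilon$, call an item *large* if $a_i\ge\alpha_r$, and divide the unit cube into $N^d$ equal cubic cells, where $N=N_r$. Enumerate all assignments of the cells to the at most $1/\alpha_r$ large items. Let $Y_i$ be the union of the cells of item $i$, which is empty if $i$ is not large. Keep the assignment if all the residual volumes
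$$g_i=a_i-(1-\eta)|Y_i|$$
are nonnegative. They sum to $\eta$.

Let $J\subseteq[0,1]$ consist of the first $\kappa$-fraction of each of the $N$ grid intervals. The set $J^d$ occupies an $\eta$-fraction of every cell. Tile $[0,\kappa]^d$ with the positive residual volumes by Lemma 2. Then transfer this tiling to $J^d$ by applying, in each coordinate, the increasing piecewise translation from $[0,\kappa]$ to $J$. This map preserves volumes and the volumes of projections, and it splits each box into at most $N^d$ boxes.

Item $i$ receives the closure of $Y_i\setminus J^d$ together with the image of its residual box. Its volume is exactly $a_i$. The cost of this partition is at most
$$\sum_i\pi(Y_i)+(1+\varepsilon)d\sum_ig_i^\theta+Kd\kappa^{d-1}.\tag{8}$$
The algorithm returns the cheapest candidate. The number of candidates is bounded in terms of $d$ and $\varepsilon$.

*A good candidate exists.* Fix a partition $(Z_i)$ of cost $P\le(1+\varepsilon)\mathrm{OPT}$. For some $r<1/\varepsilon$, the zones with volume in $[\alpha_{r+1},\alpha_r)$ have total cost at most $\varepsilon P$. Add them to $Z_1$, and denote the resulting zones of the large items by $Z'_i$. The volume added to $Z_1$ is at most $\Gamma\alpha_0^{1/d}\le\eta a_1/2$.

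Choose independent uniform numbers $X_{j,s}\in[0,1]$, for $1\le j\le d$ and $1\le s\le N$. Give the cell $(s_1,\dots,s_d)$ to the item whose zone now contains the point $(X_{1,s_1},\dots,X_{d,s_d})$. We make three observations.

- The items of volume less than $\alpha_{r+1}$ receive some cell with probability at most $N^d\Gamma\alpha_{r+1}^{1/d}=\varepsilon/2$.
- For a large item $i$, the volume $|Y_i|$ has mean $|Z'_i|$. Two sample points are independent unless their indices agree in some coordinate, which holds for at most a $d/N$ fraction of the pairs. So the variance is at most $d|Z'_i|/N$. By Chebyshev's inequality, the probability that some such $|Y_i|$ is more than $\eta\alpha_r/2$ from its mean is at most $4d/(N\eta^2\alpha_r^2)\le\varepsilon/2$.
- A projected cell lies in a projection of $Y_i$ only if the projected sample point lies in the same projection of $Z'_i$. That point is uniform, so $\mathbb E\,\pi(Y_i)\le\pi(Z'_i)$.

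Condition on avoiding the two bad events, which succeeds with probability at least $1-\varepsilon$. We find an assignment of all cells to large items such that $(1-\eta)a_i\le|Y_i|\le(1+\eta)a_i$ for each large $i$, and
$$\sum_i\pi(Y_i)\le\frac1{1-\varepsilon}\Bigl(\sum_{i\text{ large}}\pi(Z_i)+\varepsilon P\Bigr).$$
The large items then have $0\le g_i\le2\eta a_i$, so this assignment is kept. By (7),
$$d\sum_{i\text{ large}}g_i^\theta\le2\kappa^{d-1}d\sigma(\mathcal I)\le2\varepsilon\,\mathrm{OPT}.$$
Every other item has $dg_i^\theta=da_i^\theta\le\pi(Z_i)$. Finally, $Kd\kappa^{d-1}\le\varepsilon d\le\varepsilon\,\mathrm{OPT}$. Hence (8) is at most $(1+O(\varepsilon))\mathrm{OPT}$. ∎

## 5 Limits on Further Improvement

The dependence on $1/\varepsilon$ in Theorem 7 cannot be made polynomial.

**Theorem 9.** *Unless P = NP, there is no FPTAS for PERI-SUM, even when $B$ is a square.*

A tiling is *guillotine* if it can be obtained by repeatedly cutting a rectangle into two. The next statement shows that no approximation scheme can be confined to guillotine tilings or to rational coordinates.

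**Proposition 10.** *Let $B$ be the unit square, with one item of area $1/200$ and four items of area $199/800$. Every tiling of cost at most $1.02\,\mathrm{OPT}$ is non-guillotine and has an irrational coordinate.*

## 6 Final Remarks

Table 1 compares our results with the earlier ratios.

| Problem | Previously | Our results |
|---|---|---|
| PERI-SUM | $5/4$ [23]; $1.203$ [22] | EPTAS; no FPTAS unless P = NP |
| Zones in the square | $2/\sqrt3$ [7] | EPTAS |
| Zones in the cube | $5/6^{2/3}$ [8] | EPTAS, in every fixed dimension |

*Table 1. Approximability of partitioning with prescribed areas and volumes.*

Our running times grow very quickly with $1/\varepsilon$, and the schemes are not meant to be practical. Theorem 8 charges a zone for its projections and may return disconnected zones. It makes no claim about the variant that charges each zone for its bounding box.

Two further questions remain. The first is whether Theorem 7 extends to tilings by boxes in three dimensions, since the proof of Lemma 5 depends on planarity. The second is whether minimizing the largest perimeter admits an approximation scheme.

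## A Omitted Proofs

Cutting a box into two boxes increases the total cost by the $(d-1)$-dimensional volume of the cut. We call this volume the *size* of the cut.

**Proof of Lemma 1.** Let $A=a(S)$, and suppose that $S$ has at least two items. If the largest item has volume at least $A/3$, separate it from the others. Otherwise, greedily split $S$ into two sets with volumes in $[A/3,2A/3]$. Cut $Q$ in the same proportion, perpendicularly to its longest side, and recurse on both parts. This cut has size at most $A^\theta$.

Put $g=(1/3)^\theta+(2/3)^\theta-1>0$, $D=1/g$ and $C=3(1+D)$. For $d=2$ we have $C<11$. We show by induction that the total size of the cuts is at most $C\sigma(S)-DA^\theta$.

This is clear for one item. If an item of volume $a\ge A/3$ is separated, then $a^\theta\ge A^\theta/3$, and the total is at most
$$A^\theta+C\sigma(S)-Ca^\theta\le C\sigma(S)-DA^\theta .$$
In the other case, concavity shows that the two volumes satisfy $A_1^\theta+A_2^\theta\ge(1+g)A^\theta$. The total is then at most
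$$A^\theta+C\sigma(S)-D(1+g)A^\theta=C\sigma(S)-DA^\theta .\qquad∎$$

**Proof of Lemma 2.** First consider a box $T$ with sides $\ell_1,\dots,\ell_d$, and $N$ items of total volume $|T|$, each of volume at most $s^d$. We claim that $T$ can be tiled with cuts of total size at most $dNs^{d-1}$.

For $j=1,\dots,d-1$ in turn, split the items of each current box into $p_j=\lceil\ell_j/s\rceil$ groups whose cardinalities differ by at most one. Cut the box perpendicularly to axis $j$ according to the volumes of the groups. Empty groups are never created explicitly. The cuts of stage $j$ have total size at most
$$(p_j-1)|T|/\ell_j\le|T|/s\le Ns^{d-1}.$$
Each box now has at most $\lceil N/(p_1\cdots p_{d-1})\rceil$ items, and we separate them by cuts perpendicular to axis $d$. These cuts have total size at most $N\ell_1\cdots\ell_{d-1}/(p_1\cdots p_{d-1})\le Ns^{d-1}$. This proves the claim.

Now choose a rational $\nu>0$ with $(1+\nu)^{d-1}(d+C\nu)\le(1+\varepsilon)d$. For each integer $q$, put $s_q=(1+\nu)^q$, and let class $q$ consist of the $N_q$ items with volume in $(s_{q-1}^d,s_q^d]$. Tile $Q$ by Lemma 1, treating each nonempty class as one item. Then tile the box of each class as in the claim.

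For every $N\ge1$ we have $N^\theta\le\nu N+\nu^{1-d}$, as one sees by comparing $N$ with $\nu^{-d}$. Summing over the nonempty classes, the cost is therefore at most
$$c(Q)+\sum_q\bigl(CN_q^\theta+dN_q\bigr)s_q^{d-1}\le c(Q)+(d+C\nu)\sum_qN_qs_q^{d-1}+C\nu^{1-d}\sum_qs_q^{d-1}.$$
The middle term is at most $(1+\varepsilon)d\sigma(S)$. The last sum is bounded by a geometric series with ratio $(1+\nu)^{1-d}$, whose largest term is at most $(1+\nu)^{d-1}|Q|^\theta\le(1+\nu)^{d-1}c(Q)$. This gives the required $K$. ∎

**Proof of Lemma 4.** Describe each rectangle by its lower left corner, its width and its height. The rectangles form a feasible tiling exactly when:

- they have nonnegative sides and lie in $B$;
- they satisfy $w_jh_j=b_j$;
- each pair is weakly separated horizontally or vertically.

These conditions form a Boolean combination of $O(k^2)$ polynomial conditions of degree at most two in $4k$ variables. The feasible set is compact. It is nonempty, since $B$ can be cut into parallel slices.

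The set of minimizers is therefore nonempty. It is defined by a first-order formula whose size, apart from its coefficients, depends only on $k$. Quantifier elimination and sample point computation [3, Chapters 13 and 14] return a point of this set, with coordinates given as rational functions of one real algebraic number of degree at most $f(k)$. The bit complexity is $f(k)$ times a fixed polynomial in the length of the coefficients. The same kind of bound holds for comparing such numbers. ∎

**Proof of Theorem 9.** It is strongly NP-hard to decide whether squares of integer sides $s_i$ can be packed, axis-parallel, into a square of integer side $L$ [19]. So we may assume that $L$ is polynomially bounded and that $\sum_is_i^2\le L^2$. Add unit squares until equality holds. This does not change the answer, since any packing can be moved to integer coordinates by rounding them down. There are now $n\le L^2$ squares.

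Consider the PERI-SUM instance with areas $s_i^2$ in $[0,L]^2$, and put $P=2\sum_is_i\le2L^2$. If a packing exists, then $\mathrm{OPT}=P$.

Conversely, suppose that some tiling costs at most $P+\zeta$, where $\zeta=1/(4L^5)$. Each rectangle then has $(\sqrt{w_i}-\sqrt{h_i})^2\le\zeta$. Both of its sides are thus at least $s_i-\sqrt{L\zeta}=s_i-1/(2L^2)$.

For uniform $u\in[0,1)$, the monotone map $x\mapsto\lfloor x+u\rfloor$ fixes $0$ and $L$. Applied to the abscissas, it leaves rectangle $i$ with width less than $s_i$ with probability at most $1/(2L^2)$. So some $u$ gives every rectangle width at least $s_i$. Treating the ordinates in the same way gives a packing of the squares.

Hence an FPTAS run with $\varepsilon=\zeta/(4L^2)$ would decide the packing problem in polynomial time. ∎

**Proof of Proposition 10.** Put $\alpha=1/200$ and $A=(1-\alpha)/4$. A *pinwheel* consists of four corner rectangles arranged cyclically around a central one. We use the classical fact that every tiling by five rectangles is guillotine or a pinwheel.

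The pinwheel whose corner rectangles have sides $(1\pm\sqrt\alpha)/2$ costs $4+2\sqrt\alpha<4.142$. Now take a tiling of cost at most $1.02\,\mathrm{OPT}<4.225$, and let $R$ be its rectangle of area $\alpha$. Then
$$c(R)<4.225-8\sqrt A<A .$$
On the other hand, every rectangle in $B$ of area at least $A$ has both sides at least $A$.

In a guillotine tiling, $R$ shares a full side with a rectangular union of other tiles, which is therefore impossible. In a pinwheel, each corner rectangle has a side at least as long as a side of the central one. So the tiling is a pinwheel with $R$ at its center.

The corner rectangles then have sides $x_i$ and $1-x_{i+1}$, with indices modulo $4$, and so $x_i=A/(1-x_{i+1})$. The map $x\mapsto A/(1-x)$ is increasing on $(0,1)$, so its periodic points are fixed points. Hence $x_i(1-x_i)=A$, and $x_i=(1\pm\sqrt\alpha)/2$ is irrational. ∎
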